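\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rh}{\mathbb{R}^d_+}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Functional calculus by commutators]{Functional calculus for the Laplacian
on weighted Sobolev spaces: a proof by commutators}
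\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindemulder, Lorist, Roodenburg and Veraar showed that the shifted Dirichlet and
Neumann Laplacians on the half-space have a bounded $H^\infty$-calculus on
Sobolev spaces of any order, with power weights that may lie outside the
Muckenhoupt range. We give a short proof of their theorems, for all parameters
and for UMD-valued functions. It uses Mikhlin's theorem for $A_p$ weights,
Hardy's inequality, and the commutator of a Fourier multiplier with $x_1$.
A Gaussian estimate then gives the exact growth rate of the heat semigroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The $H^\infty$-calculus of \cite{Mc86,CDMY96} is a standard route to
deterministic and stochastic maximal regularity; see \cite{HNVW17,NVW12}. For
boundary value problems one would like to have it on Sobolev spaces of high
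order. Without weights, even sectoriality then forces compatibility conditions
on the data \cite{DD11}. A large enough power of the distance to the boundary,
used as a weight, removes these conditions, but it also leaves the Muckenhoupt
class $A_p$, where the usual multiplier theorems hold.

Krylov \cite{Kr99} developed the regularity theory of the heat equation for such
weights. Lindemulder and Veraar \cite{LV20} obtained the calculus for the
Dirichlet Laplacian on $L^p(\Rh,x_1^\gamma)$ for $\gamma$ up to $2p-1$.
Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV} then treated Sobolev
spaces of every order, with Dirichlet and with Neumann conditions. Their proof
starts from \cite{LV20} and has one induction for elliptic regularity, a second
one for the calculus, and a separate kernel estimate for tangential derivatives.
It also uses density theorems, consistency of resolvents and complex
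interpolation. Their results were carried over to rough domains in
\cite{LLRV25}. Roodenburg \cite{Ro26} deduced from them the calculus on spaces
with compatibility conditions, and found the exact growth of the semigroups.

We reprove the main theorems of \cite{LLRV} from one observation. For a Fourier
multiplier $m(D)$ on $\R^d$,
\[
  x_1\partial_j\,m(D)=m(D)\,x_1\partial_j-(\xi_j\partial_{\xi_1}m)(D),
\]
and the last symbol is as good as $m$. The weighted Sobolev spaces are obtained
from a single $A_p$-weighted $L^p$ space by applying $x_1$ and $x_1\partial_j$
repeatedly, so multipliers act on them. This shortens the proof in three ways.
\begin{enumerate}[(i)]
\item One multiplier estimate, Theorem \ref{thm:mult}, gives the domain, the
  resolvent bounds and the calculus for both boundary conditions.
\item Normal and tangential derivatives are treated alike. The range
  $\gamma>p-1$ costs one more use of the same identity, so that \cite{LV20} is
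  not needed.
\item The operators are given by explicit formulas on tempered distributions.
  This replaces the density theorems and the consistency arguments.
\end{enumerate}
The only substantial result from harmonic analysis that we quote is Mikhlin's
theorem on $L^p$ with an $A_p$ weight. No result of \cite{LV20,LLRV,Ro26} is
used.

The ingredients have precedents. Reflection is classical, and is used in
\cite{LV20,LLRV} for $A_p$ weights. The operators $x_1$ and $x_1\partial_j$ are
basic tools in \cite{Kr99,LV20,LLRV}. In particular, versions of Lemmas
\ref{lem:hardy} and \ref{lem:rec} appear in \cite[Section 3]{LLRV}, and
\cite[Section 7]{LLRV} commutes $x_1$ and $x_1\partial_1$ with the resolvent on
the half-space. What we change is to commute on the whole space, with all symbols
of order zero at once. Measuring regularity by vector fields tangent to a
hypersurface is the idea behind conormal distributions
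\cite[Section 18.2]{Ho85}. Finally, Muckenhoupt, Wheeden and Young \cite{MWY87}
proved multiplier theorems on the line for power weights beyond $A_p$, on
functions whose Fourier transform vanishes near the origin. Oddness supplies the
corresponding cancellation here.

\subsection{Main results}
Throughout, $p\in(1,\infty)$ and $X\neq\{0\}$ is a complex UMD space, for example
$X=\C$. Write $x=(x_1,\tilde x)\in\R\times\R^{d-1}$, and put
$\bar x=(-x_1,\tilde x)$, $\Rh=\{x_1>0\}$ and $w_\theta(x)=|x_1|^\theta$. For
$r\in\N_0$, the space $W^{r,p}(\Rh,w_\theta;X)$ consists of the distributions on
$\Rh$ whose derivatives of order at most $r$ lie in $L^p(\Rh,w_\theta;X)$. For
$\theta\in(-1,p-1)$, the space $W^{-1,p}(\Rh,w_\theta;X)$ consists of the
distributions on the open half-space of the form
\begin{equation}\label{eq:rep}
  f=f_0+\sum_{j=1}^d\partial_jf_j,\qquad f_0,\dots,f_d\in L^p(\Rh,w_\theta;X),
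\end{equation}
normed by the infimum of $\sum_j\|f_j\|$. We fix
\begin{equation}\label{eq:par}
  k\in\N_0\cup\{-1\},\qquad \gamma\in(-1,2p-1)\setminus\{p-1\},\qquad
  \gamma+kp>-1.
\end{equation}
Let $\Delta_\Dir$ be the Laplacian on $W^{k,p}(\Rh,w_{\gamma+kp};X)$ and
$\Delta_\Neu$ the Laplacian on $W^{k+1,p}(\Rh,w_{\gamma+kp};X)$, with domains
\begin{align*}
  \Dom(\Delta_\Dir)&=\{u\in W^{k+2,p}(\Rh,w_{\gamma+kp};X):\Tr u=0\},\\
  \Dom(\Delta_\Neu)&=\{u\in W^{k+3,p}(\Rh,w_{\gamma+kp};X):\Tr\partial_1u=0\}.
\end{align*}
That the traces exist is recalled in Section \ref{sec:spaces}.

Let $\Sigma_\omega=\{z\neq0:|\arg z|<\omega\}$. For $z\in\Sigma_{\pi/2}$ put
$G_z(x)=(4\pi z)^{-d/2}e^{-|x|^2/4z}$ and
$H_z^\pm(x,y)=G_z(x-y)\pm G_z(x-\bar y)$, and define
\[
  T_\Dir(z)f(x)=\int_{\Rh}H_z^-(x,y)f(y)\dd y,\qquad
  T_\Neu(z)f(x)=\int_{\Rh}H_z^+(x,y)f(y)\dd y.
\]
For a distribution \eqref{eq:rep}, the first formula means
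\begin{equation}\label{eq:Tweak}
  T_\Dir(z)f=T_\Dir(z)f_0+\partial_1T_\Neu(z)f_1
  +\sum_{j=2}^d\partial_jT_\Dir(z)f_j.
\end{equation}

\begin{theorem}[Dirichlet conditions]\label{thm:Dir}
Assume \eqref{eq:par}. The following hold on $W^{k,p}(\Rh,w_{\gamma+kp};X)$.
\begin{enumerate}[(i)]
\item For every $\lambda>0$, the operator $\lambda-\Delta_\Dir$ is sectorial of
  angle zero.
\item $\Delta_\Dir$ generates a $C_0$-semigroup that is analytic on
  $\Sigma_\sigma$ for every $\sigma<\pi/2$, and this semigroup is $T_\Dir$.
\item For every $\lambda>0$, the operator $\lambda-\Delta_\Dir$ has a bounded
  $H^\infty$-calculus of angle zero.
\item If $\gamma+kp<2p-1$, then $\sup_{t\ge0}\|T_\Dir(t)\|<\infty$, and
  $\lambda=0$ is allowed in (i) and (iii).
\item If $\gamma+kp>2p-1$, then
  $\|T_\Dir(t)\|\eqsim 1+t^{\frac{\gamma+kp-2p+1}{2p}}$ for $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Neumann conditions]\label{thm:Neu}
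Assume \eqref{eq:par}. On $W^{k+1,p}(\Rh,w_{\gamma+kp};X)$, assertions (i)--(iii)
of Theorem \ref{thm:Dir} hold for $\Delta_\Neu$ and $T_\Neu$. Moreover:
\begin{enumerate}[(i),start=4]
\item If $\gamma+kp<p-1$, then $\sup_{t\ge0}\|T_\Neu(t)\|<\infty$, and
  $\lambda=0$ is allowed in (i) and (iii).
\item If $\gamma+kp>p-1$, then
  $\|T_\Neu(t)\|\eqsim 1+t^{\frac{\gamma+kp-p+1}{2p}}$ for $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
These are \cite[Theorems 1.1 and 1.2]{LLRV} in their vector-valued form, except
that the upper bounds in (v) lose an arbitrary $\eps>0$ in the exponent there.
The sharp bounds are due to Roodenburg \cite{Ro26}, who derives them from
one-dimensional resolvent estimates. We read them off from the heat kernel.
\end{remark}

\subsection{Outline}
Section \ref{sec:prelim} fixes notation and states the results we quote. Section
\ref{sec:spaces} contains three elementary lemmas on weighted spaces, and Section
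\ref{sec:mult} the multiplier estimate. Sectoriality and the calculus follow in
Section \ref{sec:calc}. The semigroups are treated in Section \ref{sec:heat}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We abbreviate $W^r_\theta=W^{r,p}(\Rh,w_\theta;X)$ and $L_\theta=W^0_\theta$.
Constants in $\lesssim$ and $\eqsim$ may depend on $p,k,\gamma,d,X$ and on the
indices and angles at hand. Any other dependence is shown by a subscript.

We prove the two theorems together, with $\bc\in\{\Dir,\Neu\}$. Write
\[
  \gamma+kp=\nu+np\qquad\text{with }\nu\in(-1,p-1),\ n\in\N_0 .
\]
Then $w_\nu\in A_p(\R^d)$, and $\Delta_\bc$ acts on
\[
  Y=W^{n+\ell}_{\nu+np},
\]
where $\ell$, and a further constant $b$, are given by the table
\[
\begin{array}{c|cc|c}
   & \gamma<p-1\ \ (n=k) & \gamma>p-1\ \ (n=k+1) & \\ \hline
  \Dir & \ell=0 & \ell=-1 & b=2\\
  \Neu & \ell=1 & \ell=0 & b=1
\end{array}
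\]
In both theorems, (iv) is the case $n<b$ and (v) is the case $n\ge b$. The space
$Y$ is reflexive, being a closed subspace or a quotient of a finite power of
$L_{\nu+np}$.

\subsection{Sectorial operators and the functional calculus}\label{sub:sect}
An injective, densely defined operator $A$ with dense range is \emph{sectorial of
angle zero} if its spectrum lies in $[0,\infty)$ and $zR(z,A)=z(z-A)^{-1}$ is
bounded outside every sector $\Sigma_\omega$. Let $H^1(\Sigma_\omega)$ be the
space of holomorphic functions $\phi$ on $\Sigma_\omega$ with
$\sup_{|s|<\omega}\int_0^\infty|\phi(e^{\ii s}t)|\dd t/t<\infty$. For such $\phi$
put
\begin{equation}\label{eq:dunford}
  \phi(A)=\frac1{2\pi\ii}\int_{\partial\Sigma_{\omega/2}}\phi(z)R(z,A)\dd z,
\end{equation}
with the contour oriented downwards. The operator $A$ has a \emph{bounded
$H^\infty$-calculus of angle zero} if $\|\phi(A)\|\le C_\omega\|\phi\|_\infty$
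for all $\omega\in(0,\pi)$ and all bounded $\phi\in H^1(\Sigma_\omega)$.

We use two textbook facts. On a reflexive space, the resolvent bound implies that
$A$ is densely defined, and that it has dense range if it is injective
\cite[Proposition 10.1.9]{HNVW17}. If $A$ is sectorial of angle zero, then $-A$
generates a $C_0$-semigroup that is bounded and analytic on each $\Sigma_\sigma$,
$\sigma<\pi/2$, and is given by the usual contour integral of the resolvent
\cite[Theorem G.5.2]{HNVW17}.

\subsection{Fourier multipliers}
For $m\in C^\infty(\R^d)$ and $N\in\N_0$ let
\[
  \|m\|_N=\max_{|\alpha|\le N}\sup_\xi\,(1+|\xi|)^{|\alpha|}|\partial^\alpha m(\xi)|,
  \qquad
  [m]_N=\max_{|\alpha|\le N}\sup_\xi\,|\xi|^{|\alpha|}|\partial^\alpha m(\xi)|.
\]
Let $S^0$ be the Fr\'echet algebra of symbols for which all $\|m\|_N$ are finite.
For $m\in S^0$ the operator $m(D)u=\mathcal F^{-1}(m\mathcal Fu)$ is defined and
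continuous on $\mathcal S'(\R^d;X)$. Our convention is
$\mathcal Fu(\xi)=\int e^{-\ii x\cdot\xi}u(x)\dd x$. The following form of
Mikhlin's theorem is contained in \cite[Proposition 3.1]{MV15}; for scalar
functions see also \cite{KW79}.

\begin{theorem}\label{thm:mikhlin}
Let $w\in A_p(\R^d)$. For all $m\in S^0$, the operator $m(D)$ is bounded on
$L^p(\R^d,w;X)$, with norm at most $C_{d,p,w,X}\,[m]_{d+2}$.
\end{theorem}

If $\phi$ is bounded and holomorphic on $\Sigma_\omega$ and $\lambda>0$, then
\begin{equation}\label{eq:symbol}
  \|\phi(\lambda+|\cdot|^2)\|_N\lesssim_\lambda\|\phi\|_\infty,\qquad
  [\phi(\lambda+|\cdot|^2)]_N\lesssim\|\phi\|_\infty .
\end{equation}
Indeed, the derivative of order $\alpha$ is a linear combination of terms
$\xi^\beta\phi^{(j)}(\lambda+|\xi|^2)$ with $2j-|\beta|=|\alpha|$. By Cauchy's
estimate $|\phi^{(j)}(t)|\lesssim t^{-j}\|\phi\|_\infty$, each of them is
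$\lesssim(\lambda+|\xi|^2)^{-|\alpha|/2}\|\phi\|_\infty$.

\section{Weighted Sobolev spaces}\label{sec:spaces}

We recall Hardy's inequality, extend the elements of $Y$ to $\R^d$, and describe
the weighted norms by the operators $x_1$ and $x_1\partial_j$.

\subsection{Hardy's inequality}
Let
\[
  Jf(x)=-\int_{x_1}^\infty f(s,\tilde x)\dd s
       =-\int_1^\infty x_1f(tx_1,\tilde x)\dd t .
\]

\begin{lemma}\label{lem:hardy}
Let $\theta>-1$ and $r\in\N_0$.
\begin{enumerate}[(i)]
\item $J:W^r_{\theta+p}\to W^r_\theta$ is bounded, and $\partial_1Jf=f$.
\item $W^{r+1}_{\theta+p}\hookrightarrow W^r_\theta$.
\item If $\theta>rp-1$, multiplication by $x_1$ is an isomorphism from
  $W^r_{\theta+p}$ onto $W^r_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minkowski's inequality gives
$\|Jf\|_{L_\theta}\le\int_1^\infty t^{-1-(\theta+1)/p}\dd t\,\|f\|_{L_{\theta+p}}$,
and clearly $\partial_1Jf=f$. Let $f\in W^1_{\theta+p}$. Then $f-J\partial_1f$
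does not depend on $x_1$ and is $p$-integrable against $w_\theta$ on $\{x_1>1\}$.
It is therefore zero, because $\theta>-1$. Thus $J$ commutes with $\partial_1$,
and it commutes with $\partial_2,\dots,\partial_d$ by differentiation under the
integral. This proves (i), and (ii) follows from $f=J\partial_1f$.

For (iii), let $g\in W^r_\vartheta$ with $\vartheta>rp-1$, and let
$|\alpha|\le r$. The derivative $\partial^\alpha(x_1^{\pm1}g)$ is a linear
combination of the terms $x_1^{\pm1-i}\partial^{\alpha-ie_1}g$,
$0\le i\le\alpha_1$. By (ii),
$\partial^{\alpha-ie_1}g\in W^i_\vartheta\hookrightarrow L_{\vartheta-ip}$, so
each term lies in $L_{\vartheta\mp p}$. Hence multiplication by $x_1^{\pm1}$ is
bounded from $W^r_\vartheta$ to $W^r_{\vartheta\mp p}$.
\end{proof}

Part (i) shows that $L_{\nu+p}\hookrightarrow W^{-1}_\nu$. Together with (ii),
this gives
\begin{equation}\label{eq:emb}
  Y\hookrightarrow W^\ell_\nu,\qquad \Dom(\Delta_\bc)\subseteq W^{\ell+2}_\nu .
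\end{equation}
Since $\nu<p-1$, H\"older's inequality shows that functions in $L_\nu$ are
integrable on bounded sets, and that
$W^1_\nu\hookrightarrow W^{1,1}((0,1);L^p(\R^{d-1};X))$. So functions in
$W^1_\nu$ have a trace at $x_1=0$, and the domains in the introduction make
sense.

\subsection{Reflection}
The even and odd extensions of $f\in L_\nu$ are the tempered distributions
\begin{equation}\label{eq:E}
  E_\pm f(\varphi)=\int_{\Rh}f(x)\big(\varphi(x)\pm\varphi(\bar x)\big)\dd x,
  \qquad\varphi\in\mathcal S(\R^d).
\end{equation}
For $u\in W^1_\nu$ and $j\ge2$, integration by parts gives
\begin{equation}\label{eq:dE}
  \partial_1E_+u=E_-\partial_1u,\qquad
  \partial_1E_-u=E_+\partial_1u+2\,\delta_0\otimes\Tr u,\qquad
  \partial_jE_\pm u=E_\pm\partial_ju .
\end{equation}
Fix $\chi\in C^\infty(\R)$ that vanishes near $0$ and equals $1$ outside
$[-1,1]$, and let $\chi_\eps(x)=\chi(x_1/\eps)$. As $\eps\downarrow0$,
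\begin{equation}\label{eq:cut}
  \chi_\eps\to1\quad\text{and}\quad x_1\nabla\chi_\eps\to0
  \qquad\text{boundedly and almost everywhere.}
\end{equation}

\begin{lemma}\label{lem:odd}
For $f=f_0+\sum_j\partial_jf_j\in W^{-1}_\nu$, the distribution
\begin{equation}\label{eq:Eweak}
  E_-f:=E_-f_0+\partial_1E_+f_1+\sum_{j=2}^d\partial_jE_-f_j
\end{equation}
depends only on $f$. It is odd in $x_1$ and restricts to $f$ on $\Rh$. If
$f\in L_{\nu+p}$, then $E_-f$ is given by \eqref{eq:E}.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^d)$ and $\psi(x)=\varphi(x)-\varphi(\bar x)$ on
$\Rh$. Then $|\psi|\le C_\varphi x_1$. By \eqref{eq:cut} and dominated
convergence,
\[
  E_-f(\varphi)=\int_{\Rh}\Big(f_0\psi-\sum_{j=1}^df_j\partial_j\psi\Big)\dd x
  =\lim_{\eps\downarrow0}f(\chi_\eps\psi).
\]
This proves the first three assertions. If $f\in L_{\nu+p}$, then
$x_1f\in L_\nu$, so the limit equals $\int_{\Rh}f\psi\dd x$. This identity
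extends to $\varphi\in\mathcal S(\R^d)$ by continuity.
\end{proof}

From now on $E=E_-$ if $\bc=\Dir$, and $E=E_+$ if $\bc=\Neu$. By \eqref{eq:emb},
$E$ maps $Y$ into $\mathcal S'(\R^d;X)$.

\subsection{A recursive description of the norms}
For $r\in\N_0$, let $Z^r$ be the space of functions $u$ on $\R^d$ such that both
$u(x)$ and $u(\bar x)$ restrict to elements of $W^r_{\nu+rp}$, with the sum of
the two norms. No matching at $x_1=0$ is required, so
$E_\pm:W^r_{\nu+rp}\to Z^r$ is bounded. By Lemma \ref{lem:hardy}(ii),
\[
  Z^{r+1}\hookrightarrow Z^r\hookrightarrow
  Z^0=L^p(\R^d,w_\nu;X)\hookrightarrow\mathcal S'(\R^d;X).
\]
On $\mathcal S'(\R^d;X)$ define
\[
  V_0=x_1,\qquad V_j=x_1\partial_j\quad(1\le j\le d).
\]

\begin{lemma}\label{lem:rec}
A function $u\in Z^r$ belongs to $Z^{r+1}$ if and only if
$V_0u,\dots,V_du\in Z^r$. In that case
$\|u\|_{Z^{r+1}}\eqsim\sum_{j=0}^d\|V_ju\|_{Z^r}$.
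\end{lemma}

\begin{proof}
On $\Rh$, we have $u\in W^{r+1}_{\nu+(r+1)p}$ if and only if
$u,\partial_1u,\dots,\partial_du\in W^r_{\nu+(r+1)p}$. By Lemma
\ref{lem:hardy}(iii) this means $V_0u,\dots,V_du\in W^r_{\nu+rp}$, with
equivalent norms. The same holds on the other half-space.

It remains to check that, for $u\in Z^{r+1}$ and $j\ge1$, the distribution $V_ju$
has no part on $\{x_1=0\}$. Let $g\in Z^r$ be its restriction to $\{x_1\ne0\}$.
By \eqref{eq:cut}, $\chi_\eps u\to u$ and
$V_j(\chi_\eps u)=\chi_\eps g+(V_j\chi_\eps)u\to g$ in $Z^0$. Hence $V_ju=g$ on
$\R^d$.
\end{proof}

\section{Fourier multipliers on weighted Sobolev spaces}\label{sec:mult}

For $m\in S^0$ and $f\in Y$ define
\[
  P_mf=\big(m(D)Ef\big)\big|_{\Rh}.
\]
The main estimate of the paper is the following.

\begin{theorem}\label{thm:mult}
Let $N=d+2+n$. Then $\|P_m\|_{\mathcal L(Y)}\lesssim\|m\|_N$ for all $m\in S^0$.
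If $n<b$, then even $\|P_m\|_{\mathcal L(Y)}\lesssim[m]_N$.
\end{theorem}

Under the Fourier transform, $x_1$ becomes $\ii\partial_{\xi_1}$ and $\partial_j$
becomes $\ii\xi_j$. The product rule therefore gives, on $\mathcal S'(\R^d;X)$,
\begin{equation}\label{eq:comm}
  V_j\,m(D)=m(D)V_j+m_j(D),\qquad
  m_0=\ii\,\partial_{\xi_1}m,\quad
  m_j=-\xi_j\partial_{\xi_1}m\quad(j\ge1).
\end{equation}
For every $M\in\N_0$,
\begin{equation}\label{eq:mj}
  \|m_j\|_M\lesssim\|m\|_{M+1}\quad(j\ge0),\qquad
  [m_j]_M\lesssim[m]_{M+1}\quad(j\ge1).
\end{equation}

\begin{proposition}\label{prop:Z}
For $r\in\N_0$ and $m\in S^0$ we have
$\|m(D)\|_{\mathcal L(Z^r)}\lesssim\|m\|_{d+2+r}$.
\end{proposition}

\begin{proof}
The case $r=0$ is Theorem \ref{thm:mikhlin}. Assume the claim for some $r$ and
all symbols, and let $u\in Z^{r+1}$. By Lemma \ref{lem:rec} and \eqref{eq:mj},
\[
  \|m(D)V_ju+m_j(D)u\|_{Z^r}\lesssim\|m\|_{d+3+r}\|u\|_{Z^{r+1}},
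  \qquad 0\le j\le d.
\]
By \eqref{eq:comm} the function on the left is $V_jm(D)u$. Another application of
Lemma \ref{lem:rec} gives the claim for $r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $f\in Y$. We first prove the bound by $\|m\|_N$.

\emph{Case $\ell=0$.} Here $Ef\in Z^n$, and Proposition \ref{prop:Z} applies.

\emph{Case $\ell=1$.} By \eqref{eq:dE}, $\partial^\beta E_+f\in Z^n$ for
$|\beta|\le1$. Apply Proposition \ref{prop:Z} to these functions, noting that
$m(D)$ commutes with derivatives.

\emph{Case $\ell=-1$, $n=0$.} By \eqref{eq:Eweak},
$E_-f=F_0+\sum_j\partial_jF_j$ with $\|F_j\|_{Z^0}\eqsim\|f_j\|_{L_\nu}$. Apply
Theorem \ref{thm:mikhlin} to each $F_j$.

\emph{Case $\ell=-1$, $n\ge1$.} By Lemma \ref{lem:hardy}, the functions
$F=E_+Jf$ and $E_+(x_1f)$ lie in $Z^{n-1}$, with norms $\lesssim\|f\|_Y$. By
Lemma \ref{lem:odd}, $E_-f=\partial_1F$ and $V_1F=x_1E_-f=E_+(x_1f)$. So
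\eqref{eq:comm} yields
\begin{equation}\label{eq:beyond}
  x_1\,m(D)E_-f=V_1m(D)F=m(D)E_+(x_1f)+m_1(D)F .
\end{equation}
By Proposition \ref{prop:Z}, the right-hand side has $Z^{n-1}$-norm
$\lesssim\|m\|_N\|f\|_Y$. Restrict to $\Rh$ and divide by $x_1$, using Lemma
\ref{lem:hardy}(iii).

Now let $n<b$. If $n=0$, the arguments above use only Theorem \ref{thm:mikhlin},
so they give the bound $[m]_N$. Otherwise $n=1$ and $\bc=\Dir$. Then
\eqref{eq:beyond}, \eqref{eq:mj} and Theorem \ref{thm:mikhlin} give
\[
  \|P_mf\|_{L_{\nu+p}}\lesssim[m]_N\|f\|_{L_{\nu+p}},
\]
which is the claim for $\ell=-1$. For $\ell=0$ we have $Y=W^1_{\nu+p}$, and we
add to this the estimates
\[
  \|\partial_jP_mf\|_{L_{\nu+p}}\le\|m(D)V_jEf+m_j(D)Ef\|_{Z^0}
  \lesssim[m]_N\|Ef\|_{Z^1},\qquad 1\le j\le d.\qedhere
\]
\end{proof}

\section{Sectoriality and the \texorpdfstring{$H^\infty$}{H-infinity}-calculus}
\label{sec:calc}

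We identify the resolvent with one of the operators $P_m$, and then apply Theorem
\ref{thm:mult}. For $\mu\in\C\setminus(-\infty,0]$ let
$q_\mu(\xi)=(\mu+|\xi|^2)^{-1}$. Note that $\xi^\beta q_\mu\in S^0$ for
$|\beta|\le2$.

\begin{proposition}\label{prop:res}
For $\mu\in\C\setminus(-\infty,0]$, the map
$\mu-\Delta_\bc:\Dom(\Delta_\bc)\to Y$ is bijective with inverse $P_{q_\mu}$.
Moreover, $\Delta_\bc$ is injective.
\end{proposition}

\begin{proof}
Let $f\in Y$, $U=q_\mu(D)Ef$ and $u=U|_{\Rh}=P_{q_\mu}f$. Then
$\mu u-\Delta u=f$. Theorem \ref{thm:mult}, applied to the symbols
$(\ii\xi)^\beta q_\mu$, shows that $\partial^\beta u\in Y$ for $|\beta|\le2$. If
$n+\ell\ge0$, this means $u\in W^{n+\ell+2}_{\nu+np}$.

If $\bc=\Dir$, then \eqref{eq:Eweak} and Theorem \ref{thm:mikhlin} show that $U$
and its first derivatives lie in $Z^0$. In particular $u\in W^1_\nu$, which is
the required regularity in the remaining case $n+\ell=-1$. Since $U$ is odd, we
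have $U=E_-u$. Since $\partial_1U$ is a function, \eqref{eq:dE} forces $\Tr u=0$.
If $\bc=\Neu$, then $Ef\in Z^0$ is even. The same argument applies to the odd
function $\partial_1U$ and gives $\Tr\partial_1u=0$. Thus
$u\in\Dom(\Delta_\bc)$.

Conversely, let $u\in\Dom(\Delta_\bc)$. By \eqref{eq:emb}, \eqref{eq:dE},
\eqref{eq:Eweak} and the boundary condition,
\[
  E\Delta u=\Delta Eu\quad\text{in }\mathcal S'(\R^d;X).
\]
Hence $P_{q_\mu}(\mu-\Delta)u=u$. If $\Delta u=0$, then $Eu$ is a harmonic
tempered distribution, hence a polynomial. It lies in $Z^0$, so it is zero.
\end{proof}

\begin{proof}[Proof of (i) and (iii) in Theorems \ref{thm:Dir} and \ref{thm:Neu}]
Let $\lambda>0$ and $A=\lambda-\Delta_\bc$. By Proposition \ref{prop:res}, $A$ is
invertible, its spectrum lies in $[\lambda,\infty)$, and
\[
  R(z,A)=P_{a_z},\qquad a_z(\xi)=(z-\lambda-|\xi|^2)^{-1}.
\]
Let $\omega\in(0,\pi)$. For $0\ne z\notin\Sigma_\omega$, the function
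$\zeta\mapsto z/(z-\zeta)$ is bounded on $\Sigma_{\omega/2}$ by
$1/\sin(\omega/2)$. So \eqref{eq:symbol} gives, for every $M$,
\begin{equation}\label{eq:az}
  \|za_z\|_M\lesssim_\lambda1,\qquad[za_z]_M\lesssim1,\qquad
  0\ne z\notin\Sigma_\omega .
\end{equation}
By Theorem \ref{thm:mult}, $zR(z,A)$ is bounded outside $\Sigma_\omega$. As $Y$
is reflexive, (i) follows.

Let $\phi\in H^1(\Sigma_\omega)$ be bounded. The map $z\mapsto a_z$ is continuous
into $S^0$. By \eqref{eq:az} for the angle $\omega/2$, the integral
$\frac1{2\pi\ii}\int_{\partial\Sigma_{\omega/2}}\phi(z)a_z\dd z$ converges
absolutely in each norm of $S^0$. By Cauchy's formula its value is
$\phi(\lambda+|\cdot|^2)$. The linear map $m\mapsto P_m$ is continuous from $S^0$
to $\mathcal L(Y)$, so
\[
  \phi(A)=P_{\phi(\lambda+|\cdot|^2)} .
\]
Theorem \ref{thm:mult} and \eqref{eq:symbol} now give
$\|\phi(A)\|\lesssim_\lambda\|\phi\|_\infty$, which is (iii).
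\end{proof}

\begin{proof}[Proof of (i) and (iii) for $\lambda=0$ when $n<b$]
In this case we may use $[\,\cdot\,]_N$ in the preceding proof. The bounds for
$zR(z,\lambda-\Delta_\bc)$ and $\phi(\lambda-\Delta_\bc)$ are then independent of
$\lambda>0$. For $z\notin[0,\infty)$, Proposition \ref{prop:res} shows that
$R(z,\lambda-\Delta_\bc)\to R(z,-\Delta_\bc)$ in norm as $\lambda\downarrow0$. So
the resolvent bound holds for $\lambda=0$. Since $\Delta_\bc$ is injective and
$Y$ is reflexive, $-\Delta_\bc$ is sectorial of angle zero. The bound for the
calculus passes to the limit by dominated convergence in \eqref{eq:dunford}.
\end{proof}

\section{The heat semigroups}\label{sec:heat}

It remains to identify the semigroup generated by $\Delta_\bc$ and to determine
its growth. We write $T=T_\bc$, and $H=H^-$ or $H=H^+$ accordingly.

\subsection{The generator}
\begin{proof}[Proof of (ii) and (iv) in Theorems \ref{thm:Dir} and \ref{thm:Neu}]
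By (i), $\Delta_\bc$ generates a $C_0$-semigroup that is analytic on each
$\Sigma_\sigma$, $\sigma<\pi/2$. It is given by
\[
  e^{z\Delta_\bc}=\frac1{2\pi\ii}\int_\Gamma e^{z\mu}P_{q_\mu}\dd\mu,
\]
where $\Gamma$ is the boundary of $2+\Sigma_{\sigma'}$, oriented upwards, and
$\pi/2+|\arg z|<\sigma'<\pi$. By \eqref{eq:az} with $\lambda=1$, the symbols
$q_\mu=-a_{1-\mu}$, $\mu\in\Gamma$, are bounded in $S^0$. As in Section
\ref{sec:calc}, we may integrate the symbols and obtain
$e^{z\Delta_\bc}=P_{\exp(-z|\cdot|^2)}$. In other words,
\[
  e^{z\Delta_\bc}f=(G_z*Ef)|_{\Rh}.
\]
This is $T(z)f$ by \eqref{eq:E} and Lemma \ref{lem:odd}. For $\bc=\Dir$ and
$k=-1$, compare \eqref{eq:Eweak} with \eqref{eq:Tweak}. This proves (ii). If
$n<b$, then $-\Delta_\bc$ is itself sectorial of angle zero, so $T(t)$ is
bounded. This completes (iv).
\end{proof}

\subsection{Growth}
Let $n\ge b$, and put $\theta=\gamma+kp$ and $\kappa=(\theta+1)/p-b>0$. Assertion
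(v) of both theorems states that $\|T(t)\|\eqsim1+t^{\kappa/2}$.

\begin{proof}[Proof of the upper bound in (v)]
A $C_0$-semigroup is bounded on $[0,1]$, so let $t\ge1$. Lemma
\ref{lem:hardy}(ii) gives $Y\hookrightarrow L_{\nu+(b-1)p}\cap L_\theta$, and we
have $\nu+(b-1)p<bp-1<\theta$. H\"older's inequality, with the first weight on
$(0,1)$ and the second on $(1,\infty)$, yields
\begin{equation}\label{eq:moment}
  \int_0^\infty y_1^{b-1}\|f(y_1,\cdot)\|_{L^p(\R^{d-1};X)}\dd y_1
  \lesssim\|f\|_Y .
\end{equation}
Next, for $|\alpha|\le n+\ell$ and $x,y\in\Rh$,
\begin{equation}\label{eq:kernel}
  |\partial_x^\alpha H_t(x,y)|\lesssim
  \begin{cases}
    G_{2t}(x-y), & y_1>\sqrt t,\\[2pt]
    (y_1/\sqrt t)^{b-1}\,G_{4t}(x_1,\tilde x-\tilde y), & y_1\le\sqrt t.
  \end{cases}
\end{equation}
The first line follows from
$|\partial^\beta G_t|\lesssim t^{-|\beta|/2}G_{2t}$ and $|x-y|\le|x-\bar y|$. For
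the second, use also that
$G_{2t}(x_1-s,\tilde x-\tilde y)\lesssim G_{4t}(x_1,\tilde x-\tilde y)$ for
$|s|\le\sqrt t$. In the Dirichlet case, the mean value theorem in
$s\in[-y_1,y_1]$ provides the factor $y_1/\sqrt t$.

Split the integral for $\partial^\alpha T(t)f$ at $y_1=\sqrt t$. If
$y_1>\sqrt t$, then $x_1\le y_1(1+|x-y|/\sqrt t)$. The $L^1$-norm of
$(1+|\cdot|/\sqrt t)^{\theta/p}G_{2t}$ does not depend on $t$. So by Young's
inequality, this part has $L_\theta$-norm $\lesssim\|f\|_{L_\theta}$. For the
part $y_1\le\sqrt t$, use Young's inequality in $\tilde x$ and Minkowski's
inequality in $y_1$. Its $L_\theta$-norm is at most a constant times
\[
  t^{-b/2}\Big(\int_0^\infty e^{-px_1^2/16t}x_1^\theta\dd x_1\Big)^{1/p}
  \int_0^\infty y_1^{b-1}\|f(y_1,\cdot)\|_{L^p(\R^{d-1};X)}\dd y_1
  \lesssim t^{\kappa/2}\|f\|_Y,
\]
by \eqref{eq:moment}. Summing over $\alpha$ gives
$\|T(t)\|\lesssim t^{\kappa/2}$.
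\end{proof}

\begin{proof}[Proof of the lower bound in (v)]
As in \cite[Section 6]{LLRV} we test on a bump near the boundary, which we also
dilate tangentially. Take non-negative, non-zero $\zeta\in C_c^\infty(0,1)$ and
$\eta\in C_c^\infty(\{|\tilde y|<1\})$, and a unit vector $v\in X$. If $d=1$,
omit $\eta$. For $t\ge1$ put
\[
  f_t(y)=\zeta(y_1)\,\eta(\tilde y/\sqrt t)\,v,\qquad\text{so that}\qquad
  \|f_t\|_Y\lesssim t^{\frac{d-1}{2p}} .
\]
Let $Q_t=\{x:\sqrt t<x_1<2\sqrt t,\ |\tilde x|<\sqrt t\}$. For $x\in Q_t$ and $y$
in the support of $f_t$,
\[
  H_t(x,y)=G_t(x-y)\big(1\pm e^{-x_1y_1/t}\big)
  \gtrsim t^{-d/2}(y_1/\sqrt t)^{b-1}.
\]
Hence $\|T(t)f_t(x)\|_X\gtrsim t^{-b/2}$ on $Q_t$, and
\[
  \|T(t)f_t\|_Y\ge\|T(t)f_t\|_{L_\theta}
  \gtrsim t^{-\frac b2+\frac{\theta+d}{2p}}
  \gtrsim t^{\kappa/2}\|f_t\|_Y .
\]
This is the lower bound for $t\ge1$. It also shows that $\|T(t)\|\ge1$ for every
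$t>0$, since otherwise the operators $T(jt)=T(t)^j$, $j\in\N$, would be uniformly
bounded. This covers $t\le1$, and Theorems \ref{thm:Dir} and \ref{thm:Neu} are
proved.
\end{proof}

\end{document}
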